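\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cs}{\C^*}
\newcommand{\Pu}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\Res}{Res}
\title[Logarithmic derivatives and exponential polynomials]
{Logarithmic derivatives and exponential polynomial\\
solutions of second-order linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Li recently showed that if an exponential polynomial solves
\(f''+Af'+Bf=0\) with exponential polynomial coefficients, then its
exponents agree up to linear terms. We give a short proof. The solution
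is placed in a one-parameter family, and we take the product of the
logarithmic derivatives of the roots of that family. Expanding the roots
at finite points shows that the reciprocal of this product is an
exponential polynomial. Expanding them at infinity shows that this is
impossible if the theorem fails. The same two expansions determine all
solutions: each is \(e^Q\) times a squarefree polynomial in \(z\) or in a
single exponential \(e^{\lambda z}\).
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By an \emph{exponential polynomial} we mean a finite sum
\begin{equation}\label{eq:sum}
 f(z)=\sum_{j=1}^m P_j(z)e^{Q_j(z)},\qquad P_j,Q_j\in\C[z].
\end{equation}
After collecting terms, we always assume that the \emph{multipliers}
\(P_j\) are nonzero and that the \emph{exponents} \(Q_j\) are distinct and
vanish at \(0\). Such exponentials are linearly independent over \(\C(z)\)
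\cite[Sect.~3]{survey}, so \(f\) determines its multipliers and exponents.

We study exponential polynomial solutions of
\begin{equation}\label{eq:ode}
 f''+Af'+Bf=0.
\end{equation}
Frei \cite{frei} found solutions that are polynomials in \(e^z\) when
\(A=e^{-z}\) and \(B=-k^2\) for a positive integer \(k\). Wen, Gundersen
and Heittokangas \cite{wgh}, and then Heittokangas, Ishizaki, Tohge and Wen
\cite[Theorem~3.1]{dual}, described the transcendental exponential
polynomial solutions when \(A\) is a transcendental exponential polynomial
that dominates \(B\) in growth. The latter authors asked whether these
solutions always have growth order one, with \(B\) a polynomial
\cite[Problem~1]{dual}. Li deduced a positive answer from the following
result.

\begin{theorem}[{Li \cite[Theorem~1.1]{li}}]\label{thm:exponents}
Suppose that \(f\not\equiv0\), written as in \eqref{eq:sum}, satisfies
\eqref{eq:ode} for some exponential polynomials \(A\) and \(B\). Then
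\(\deg(Q_i-Q_j)\le1\) for all \(i,j\), and the number of zeros of \(f\) in
\(|z|\le r\), with multiplicities, is \(O(r)\).
\end{theorem}

The proof in \cite{li} is the only earlier one known to us. It rescales
the terms of \(f\) by characters and observes that the resulting
\emph{twists} have only simple zeros. It then selects an edge of the Newton
polytope, degenerates the twists to that edge, and finds a branch point of
the limit from the degree of a differential on a compact Riemann surface.
A covering argument and the theorems of Montel and Rouch\'e finally show
that the limit cannot have such a branch point.

We keep two ideas from \cite{li}: the twists, and the search for a critical
point of a root of a family of twists. The remaining steps are replaced by
a computation with one function \(N\), the product of the logarithmic
derivatives of the roots. For example, \(f=1+e^{z^2}\) lies in the family
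\(1+we^{z^2}\), whose root is \(w=-e^{-z^2}\). Here \(N=-2z\). Since \(N\)
grows at infinity, it has a zero, and this zero is a double zero of the
twist \(1-e^{z^2}\). We show that this reasoning applies to every \(f\)
with a nonlinear difference of exponents. No polytope, limit of solutions
or Riemann surface is needed. Apart from textbook facts, the proof uses
only the Nullstellensatz and the Newton--Puiseux theorem.

The method also gives a complete list of solutions, which appears to be
new.

\begin{theorem}\label{thm:classification}
A nonzero exponential polynomial \(f\) satisfies \eqref{eq:ode} for some
exponential polynomials \(A\) and \(B\) if and only if
\[
 f=e^{Q(z)}p(z)\qquad\text{or}\qquad f=e^{Q(z)}p(e^{\lambda z}),
\]
where \(Q\in\C[z]\), \(\lambda\in\Cs\), and \(p\) is a nonzero polynomial
without multiple roots, with \(p(0)\ne0\) in the second case.
\end{theorem}

Section~\ref{sec:family} recalls the twists and defines \(N\).
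Section~\ref{sec:expansions} expands the roots in two ways and proves
Theorem~\ref{thm:exponents}. Section~\ref{sec:classification}, which is
not needed for that proof, establishes Theorem~\ref{thm:classification}.

\section{A family of twists and its roots}\label{sec:family}

Fix \(f,A,B\) as in Theorem~\ref{thm:exponents}.

\subsection{Twists}
Let \(\Gamma\) be any finitely generated additive group of polynomials
vanishing at \(0\) that contains the exponents of \(f,A,B\). Being
torsion-free, it has a \(\Z\)-basis \(\gamma_1,\ldots,\gamma_s\). Let \(R\)
be the ring of exponential polynomials with exponents in \(\Gamma\), and
let \(K\) be its field of fractions. By linear independence of the
exponentials, \(X_i=e^{\gamma_i}\) identifies \(R\) with the unique
factorization domain
\[
 \C[z,X_1^{\pm1},\ldots,X_s^{\pm1}].
\]
This description is standard; see \cite[Sects.~1 and~3]{gsw} for its use
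in the study of multiple zeros.

Following \cite[Sect.~2]{li}, we define the \emph{twist} by a character,
that is, by a homomorphism \(\chi\colon\Gamma\to\Cs\), as
\[
 \Bigl(\sum_\gamma P_\gamma e^\gamma\Bigr)_{\chi}
 =\sum_\gamma\chi(\gamma)P_\gamma e^\gamma .
\]
This is an automorphism of \(R\), and hence of \(K\). It commutes with
differentiation, because \((Pe^\gamma)'=(P'+\gamma'P)e^\gamma\). So
\(f_\chi\) is a nonzero solution of \eqref{eq:ode} with the entire
coefficients \(A_\chi,B_\chi\). By uniqueness of solutions with given
initial values,
\begin{equation}\label{eq:simple}
 \text{no twist of \(f\) has a multiple zero.}
\end{equation}
We make no other use of the differential equation.

The choice of character in the next proof is taken from the proof of
\cite[Proposition~5.1]{li}.

\begin{lemma}\label{lem:entire}
If \(g\in K\) and every twist \(g_\chi\) is entire, then \(g\in R\).
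\end{lemma}

\begin{proof}
Write \(g=u/v\) with \(u,v\) coprime in \(R\). If \(v\) is not a unit, it
divides no power of \(u\). By the Nullstellensatz, there is then a point
\((a,x_1,\ldots,x_s)\in\C\times(\Cs)^s\) at which the Laurent polynomial
\(v\) vanishes and \(u\) does not. For the character with
\(\chi(\gamma_i)=x_ie^{-\gamma_i(a)}\), this says that
\(v_\chi(a)=0\ne u_\chi(a)\). Thus \(g_\chi\) has a pole.
\end{proof}

\subsection{The product of the logarithmic derivatives}
Let \(b\colon\Gamma\to\Z\) be an additive map for which the integers
\(b_j=b(Q_j)\) are not all equal, and put
\begin{equation}\label{eq:family}
 F(w)=\sum_{j=1}^m P_je^{Q_j}w^{b_j}\in R[w,w^{-1}].
\end{equation}
At least two powers of \(w\) have nonzero coefficients. Hence \(F\) has a
monic irreducible factor \(G\in K[w]\) other than \(w\).

Let \(\xi_1,\ldots,\xi_d\) be the roots of \(G\) in any algebraically
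closed differential field extending \(K\). They are nonzero and simple.
Differentiating \(G(\xi_i)=0\) gives
\begin{equation}\label{eq:logder}
 \frac{\xi_i'}{\xi_i}=-\frac{G_z(\xi_i)}{\xi_i\,G_w(\xi_i)},
\end{equation}
where \(G_z\) is obtained by differentiating the coefficients of \(G\), and
\(G_w=\partial G/\partial w\). In terms of the resultant
\(\Res(G,H)=\prod_iH(\xi_i)\), which is a polynomial in the coefficients of
\(G\) and \(H\), we obtain
\begin{equation}\label{eq:norm}
 N:=\prod_{i=1}^d\frac{\xi_i'}{\xi_i}
 =\frac{\Res(G,-G_z)}{\Res(G,wG_w)}.
\end{equation}
The right side shows that \(N\) belongs to \(K\) and does not depend on the
field in which the roots are taken. It also shows that \(N_\chi\) is the
same product for the factor \(G_\chi\) of \(F_\chi\), where polynomials in
\(w\) are twisted coefficientwise.

\section{Two expansions of the roots}\label{sec:expansions}

We compute \(N\) in two different fields, both supplied by the following
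classical result.

\smallskip
\noindent\textbf{Newton--Puiseux theorem}
\cite[Corollary~13.15]{eisenbud}.
If \(k\) is an algebraically closed field of characteristic zero, then so
is the field \(k\Pu{t}=\bigcup_{n\ge1}k((t^{1/n}))\) of formal Puiseux
series.

\subsection{Expansion at a finite point}
For \(a\in\C\), Laurent expansion at \(a\) makes \(\C\Pu{z-a}\) a
differential field extending \(K\). The \emph{order} of a series is its
least exponent of \(z-a\), and the zero series has order \(+\infty\).

\begin{lemma}\label{lem:finite}
For every character \(\chi\), every \(a\in\C\) and every nonzero root
\(\xi\in\C\Pu{z-a}\) of \(F_\chi\), the order of \(\xi'/\xi\) is at most
zero. Consequently \(N\ne0\) and \(1/N\in R\).
\end{lemma}

\begin{proof}
Write \(\xi=c(z-a)^\alpha+\cdots\) with \(c\ne0\), and suppose that
\(\xi'/\xi\) has positive order. Then \(\alpha=0\), since otherwise
\(\xi'/\xi=\alpha/(z-a)+\cdots\). Hence \(\xi'\) has positive order. Regard
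\(F_\chi\) as a function \(\Phi(z,w)\). The constant terms of the
identities
\[
 \Phi(z,\xi)=0,\qquad \Phi_z(z,\xi)+\Phi_w(z,\xi)\,\xi'=0
\]
give \(\Phi(a,c)=\Phi_z(a,c)=0\). But \(\Phi(\cdot,c)\) is the twist of
\(f\) by the character \(\gamma\mapsto\chi(\gamma)c^{b(\gamma)}\), so this
contradicts \eqref{eq:simple}.

By \eqref{eq:norm}, each \(N_\chi\) therefore has order at most zero at
every point. So \(N\ne0\), every twist of \(1/N\) is entire, and
Lemma~\ref{lem:entire} gives \(1/N\in R\).
\end{proof}

\subsection{Expansion at infinity}
Let \(\Omega_0=\C\Pu{1/z}\). The \emph{degree} of \(c\in\Omega_0\) is its
largest exponent of \(z\), with \(\deg0=-\infty\). Thus
\(\deg(c'/c)\le-1\) for \(c\ne0\). By the Newton--Puiseux theorem, the
field
\[
 \Omega=\Omega_0\Pu{X_1}\cdots\Pu{X_s}
\]
is algebraically closed. For \(\delta=\sum_i n_i\gamma_i\) with
\(n_i\in\Q\), write \(e^\delta\) for \(\prod_iX_i^{n_i}\). The elements of
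\(\Omega\) are then formal sums \(\sum_\delta c_\delta e^\delta\) with
\(c_\delta\in\Omega_0\), and those of \(R\) are finite sums with polynomial
coefficients. The termwise derivative
\((ce^\delta)'=(c'+\delta'c)e^\delta\) makes \(\Omega\) a differential
field extending \(K\).

Order the exponents \(\delta\) lexicographically by \((n_s,\ldots,n_1)\).
Every nonzero element of \(\Omega\) has a \emph{lowest term}
\(ce^\delta\), and the lowest term of a product is the product of the
lowest terms.

\begin{lemma}\label{lem:infinity}
If \(\xi\in\Omega\) is a nonzero root of \(F\), then the lowest term of
\(\xi'/\xi\) is \(ye^0\), where \(y\in\Omega_0\) has degree
\(\deg(Q_j-Q_k)-1\) for some \(j,k\) with \(b_j\ne b_k\).
\end{lemma}

\begin{proof}
Let \(ce^\delta\) be the lowest term of \(\xi\). The summand
\(P_je^{Q_j}\xi^{b_j}\) of \(F(\xi)\) has lowest exponent
\(Q_j+b_j\delta\). Since the sum is zero, the least of these exponents
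occurs twice, as in Newton's polygon rule. Thus
\(Q_j+b_j\delta=Q_k+b_k\delta\) for some \(j\ne k\). As \(Q_j\ne Q_k\), we
have \(b_j\ne b_k\), and
\[
 \delta=\frac{Q_j-Q_k}{b_k-b_j}
\]
is a nonconstant polynomial. Termwise differentiation gives
\[
 \frac{\xi'}{\xi}=\Bigl(\delta'+\frac{c'}{c}\Bigr)e^0
 +\text{terms with higher exponents}.
\]
Since \(\deg\delta'\ge0>\deg(c'/c)\), the coefficient
\(y=\delta'+c'/c\) is nonzero and has degree \(\deg\delta-1\).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Suppose that some difference of exponents, say \(Q_1-Q_2\), has degree at
least two. Its image in \(\Gamma/(\Gamma\cap\C z)\) is nonzero. This
quotient is finitely generated and torsion-free, hence free. One of its
coordinates therefore gives an additive map \(b\colon\Gamma\to\Z\) that
vanishes on \(\Gamma\cap\C z\) and has \(b_1\ne b_2\). Form \(F\) and \(N\)
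with this \(b\).

Whenever \(b_j\ne b_k\), we have \(\deg(Q_j-Q_k)\ge2\). By
Lemma~\ref{lem:infinity}, the lowest coefficient of each factor in
\eqref{eq:norm} has positive degree. So the lowest coefficient of \(1/N\)
is nonzero and has negative degree. But \(1/N\in R\) by
Lemma~\ref{lem:finite}, so this coefficient is a polynomial in \(z\). This
contradiction proves the degree bound.

It follows that \(g=e^{-Q_1}f=\sum_jP_j(z)e^{a_jz}\) with \(a_j\in\C\).
Thus \(\log|g(z)|\le C(1+|z|)\) for some constant \(C\). By Jensen's
formula \(g\), and hence \(f\), has \(O(r)\) zeros in \(|z|\le r\), counted
with multiplicity.
\end{proof}

\section{Proof of Theorem~\ref{thm:classification}}
\label{sec:classification}

\begin{proof}
Let \(f\) be a solution. If \(m=1\), then \(f\) has the first form by
\eqref{eq:simple}. Assume \(m\ge2\), and choose \(b\) so that the \(b_j\)
are distinct. This is possible because finitely many hyperplanes do not
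cover \(\Z^s\).

We first determine the roots of \(F\). Let \(G\ne w\) be any monic
irreducible factor, and let \(\sigma\) be an elementary symmetric function
of \(\xi_1/\xi_1',\ldots,\xi_d/\xi_d'\). These quotients are defined
because \(N\ne0\). By \eqref{eq:logder} and symmetry, \(\sigma\) lies in
\(K\), does not depend on the field containing the roots, and has
\(\sigma_\chi\) as the corresponding function for \(G_\chi\). By
Lemma~\ref{lem:finite} all its twists are entire, so \(\sigma\in R\) by
Lemma~\ref{lem:entire}.

By Lemma~\ref{lem:infinity}, each \(\xi_i/\xi_i'\in\Omega\) has lowest
exponent \(0\), with a coefficient of degree at most zero. Hence \(\sigma\)
has no exponent below \(0\), and its multiplier of \(e^0\) is constant.
Replacing every \(\gamma_i\) by \(-\gamma_i\) reverses the order of the
exponents, so \(\sigma\) has no exponent above \(0\) either. Thus
\(\sigma\in\C\).

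The \(\xi_i/\xi_i'\) are therefore the roots of a monic polynomial over
\(\C\), so \(\xi_i'=\lambda_i\xi_i\) with \(\lambda_i\in\Cs\). Every
nonzero term \(ce^\delta\) of \(\xi_i\in\Omega\) then satisfies
\(c'/c=\lambda_i-\delta'\). The left side has negative degree and the right
side is a polynomial, so both vanish. Hence
\(\xi_i=c_ie^{\lambda_iz}\) with \(c_i\in\Cs\).

This applies to all the nonzero roots of \(F\), which we now list with
multiplicity. If \(b_k\) is the largest of the \(b_j\), the leading
coefficient of \(F\) is \(P_ke^{Q_k}\). Factoring \(F\) and setting \(w=1\)
gives
\begin{equation}\label{eq:product}
 f=P_ke^{Q_k}\prod_{i=1}^{l}\bigl(1-c_ie^{\lambda_iz}\bigr),\qquad l\ge1.
\end{equation}

Enlarge \(\Gamma\) to contain the \(\lambda_iz\); then \eqref{eq:simple}
still holds. Since \(\Cs\) is divisible, a character can be prescribed
freely on \(\Z\)-independent elements of \(\Gamma\). If \(P_k(a)=0\), take
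\(\chi(\lambda_1z)=c_1^{-1}e^{-\lambda_1a}\). If
\(\lambda_i/\lambda_1\notin\Q\) for some \(i\), take
\(\chi(\lambda_1z)=c_1^{-1}\) and \(\chi(\lambda_iz)=c_i^{-1}\), and put
\(a=0\). In either case two twisted factors of \eqref{eq:product} vanish at
\(a\), contrary to \eqref{eq:simple}. So \(P_k\) is constant, and the
\(\lambda_i\) are integer multiples of a single \(\lambda\in\Cs\). Moving a
power of \(e^{\lambda z}\) into \(e^{Q_k}\) gives
\(f=e^Qp(e^{\lambda z})\) with \(p(0)\ne0\). A multiple root of \(p\) would
give a multiple zero of \(f\), so \(f\) has the second form.

Conversely, let \(f\) have one of the two forms, and put \(g=e^{-Q}f\). The
polynomials \(p(x)\) and \(p'(x)\) are coprime in the first case, and
\(p(x)\) and \(xp'(x)\) are coprime in the second. B\'ezout's identity
therefore expresses \(1\) as a combination of \(g\) and \(g'\) with
exponential polynomial coefficients. Since \(g'=e^{-Q}(f'-Q'f)\), we obtain
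\(Uf+Vf'=1\) with exponential polynomials \(U,V\). As in the proof of
\cite[Proposition~5.1]{li}, multiplying by \(f''\) gives \eqref{eq:ode}
with \(A=-Vf''\) and \(B=-Uf''\).
\end{proof}

\section*{Declaration of AI assistance}
This paper was written by an AI system. Its proofs have not been checked in
a proof assistant.

\end{document}
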